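\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\HHom}{\mathcal{H}om}
\newcommand{\EEnd}{\mathcal{E}nd}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\ke}{\mathcal E}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
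\newcommand{\kh}{\mathcal H}
\newcommand{\ki}{\mathcal I}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kq}{\mathcal Q}
\newcommand{\ks}{\mathcal S}
\newcommand{\kw}{\mathcal W}
\newcommand{\kx}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Semistability on primitive multiple curves]{Necessary and sufficient
conditions for the semistability of sheaves on primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dr\'ezet gave a sufficient condition for a torsion free sheaf on a primitive
multiple curve to be semistable. We extend it to a necessary and sufficient
condition, valid for every torsion free sheaf. It consists of finitely many
slope inequalities, and the only Harder--Narasimhan filtrations it involves are
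those of vector bundles on the reduced curve. If the reduced curve is not
rational, we prove that the condition becomes purely numerical after a
deformation which does not change the local structure of the sheaf. This gives
the exact conditions for the existence of semistable and of stable sheaves with
arbitrary prescribed singularities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{primitive multiple curve} is a complex projective scheme which looks
locally like a multiple $nC$ of a smooth curve $C$ lying on a smooth surface.
These curves go back to B\u anic\u a and Forster \cite{BF}. The theory of their
coherent sheaves was built by Dr\'ezet in \cite{D1}, \cite{D2}, \cite{D3}.

The main theorem of \cite{D3} deduces the semistability of a sheaf from two
slope inequalities and from the semistability of four auxiliary sheaves. These
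four sheaves need not be semistable when the given one is. We obtain here a
criterion which decides semistability in all cases. We then use it to find which
local structures and which degrees occur together in a semistable or stable
sheaf.

\subsection{Torsion free sheaves and their subsheaves}\label{intro1}

Let $C_n$ be a primitive multiple curve of multiplicity $n$, whose reduced curve
$C$ is irreducible of genus $g$. Let $\ko_n$ be its structure sheaf, $\ki$ the
ideal of $C$, $L=\ki/\ki^2$ and $\ko_k=\ko_n/\ki^k$. The \emph{generalized rank}
$R(\ke)$ of a coherent sheaf $\ke$ is the length of its generic stalk. Its
\emph{generalized degree} and its \emph{slope} are
\[\Deg(\ke)=\chi(\ke)+(g-1)R(\ke),\qquad \mu(\ke)=\Deg(\ke)/R(\ke).\]
A subsheaf of $\ke$ is \emph{proper} if it is neither $0$ nor $\ke$. A nonzero
torsion free sheaf $\ke$ is \emph{semistable} (resp. \emph{stable}) if its proper
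subsheaves have slope $\leq\mu(\ke)$ (resp. $<\mu(\ke)$). We call \emph{steps} of
$\ke$ the proper terms of its Harder--Narasimhan filtration, and \emph{factors}
the successive quotients of this filtration.

Let $\ke\neq0$ be torsion free. As in \cite{D3}, $\ke_k=\ki^k\ke$, $\ke[k]$ is
the saturation of $\ke_k$, and $\ke^{(k)}$ is the subsheaf annihilated by
$\ki^k$. The quotients $G^{(k)}(\ke)=\ke^{(k)}/\ke^{(k-1)}$ are vector bundles on
$C$.

\subsubsection{Test subsheaves}
The \emph{elementary subsheaves} of a nonzero torsion free sheaf $\kf$ are
\begin{itemize}
\item the steps of $\kf$, if $\kf$ is a vector bundle on $C$;
\item the $\kf^{(k)}$ and $\kf[k]$, for $k\geq1$ such that $\kf_k\neq0$,
otherwise.
\end{itemize}
Put $T_0(\ke)=\{0,\ke\}$. Form $T_{i+1}(\ke)$ by adding to $T_i(\ke)$, for all
$\ka\subsetneq\kb$ in $T_i(\ke)$, the inverse images in $\kb$ of the elementary
subsheaves of $\kb/\ka$. Finally, with $R=R(\ke)$, put
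\[T(\ke)=T_N(\ke),\qquad N=\lfloor R(R+6)/8\rfloor .\]
This is a finite set of saturated subsheaves of $\ke$, whose size is bounded in
terms of $R$ alone.

\subsubsection{Canonical subsheaves}
Let $h=(h_0,\dots,h_n)$ be a sequence of integers with $h_0=0$ and
$h_j-h_{j-1}\in\{0,1\}$. Let $\ke(h)$ be the saturation of
$\sum_j\ki^{j-h_j}\ke^{(j)}$. The $\ke(h)$ are the \emph{canonical subsheaves} of
$\ke$; there are at most $2^n$ of them.

We say that $\ke$ is \emph{ordinary} if, whenever $\ka\subsetneq\kb$ are
canonical and $\kb/\ka$ is a vector bundle on $C$, the inverse images in $\kb$ of
the steps of $\kb/\ka$ are canonical. We say that $\ke'$ is \emph{similar} to
$\ke$ if the two sheaves are isomorphic in a neighbourhood of each point of
$C_n$, and $\Deg\ke'(h)=\Deg\ke(h)$ for all $h$.

\subsection{Known criteria and existence results}

After dualizing half of its hypotheses, \cite[Theorem 5.1.2]{D3} reads as
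follows. Suppose that $\ke_k\neq0$, that $\ke^{(k)}$ and $\ke[k]$ have slope
$\leq\mu(\ke)$, and that
\begin{equation}\label{four}
\ke^{(k)},\qquad \ke/\ke^{(k)},\qquad \ke[k],\qquad \ke/\ke[k]
\end{equation}
are semistable. Then $\ke$ is semistable.

Exact criteria were later found for sheaves which are generically invertible, by
Chen and Kass \cite{CK} for $n=2$ and by Savarese \cite{S} for all $n$.
For $n=2$, Savarese and Viviani \cite[Theorem C]{SV} determined the ranks and
degrees of the quotients $\ke_i/\ke_{i+1}$ of semistable sheaves when $g\geq1$,
and of stable sheaves when $g\geq2$. For nilpotent Higgs bundles, i.e. for
multiples of the zero section in the cotangent bundle of a curve of genus
$g\geq2$, Bozec \cite{Bo} proved that the general point of an irreducible
component of the nilpotent cone is semistable as soon as no subsheaf built from
kernels and images destabilizes it. The idea of testing canonical subsheaves
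comes from that paper. These existence theorems fix numerical invariants, but not
the local structure of the sheaf.

\subsection{Main results}

The first theorem is proved in \ref{exact}. It assumes nothing on $g$, $n$, $L$
or the singularities of the sheaf.

\begin{thmA}
Let $\ke\neq0$ be a torsion free sheaf on $C_n$.

1 -- Every step of $\ke$ belongs to $T(\ke)$. In particular $\ke$ is semistable
if and only if $\mu(\kx)\leq\mu(\ke)$ for all proper $\kx\in T(\ke)$.

2 -- Consider the factors of all the nonzero bundles $G^{(i)}(\ke)$. Suppose that
one of them is stable, or that all their ranks and degrees together have greatest
common divisor $1$. Then $\ke$ is stable if and only if $\mu(\kx)<\mu(\ke)$ for
all proper $\kx\in T(\ke)$.
\end{thmA}

It comes from a statement on partially ordered sets of subsheaves
(Theorem \ref{general}), of which Dr\'ezet's theorem is the case of a set with
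four elements. For most sheaves the list of inequalities can be written down in
advance (\ref{generic} and \ref{ordcrit}):

\begin{thmB}
If $\ke$ is ordinary, Theorem A holds with the set of canonical subsheaves in
place of $T(\ke)$. If $g\geq1$, every nonzero torsion free sheaf belongs to a flat
family of sheaves similar to it, parametrized by a smooth irreducible variety,
whose general member is ordinary.
\end{thmB}

We deduce in \ref{existence} the existence conditions for any given local
structure:

\begin{thmC}
Suppose that $g\geq1$, and let $\ke\neq0$ be a torsion free sheaf on $C_n$.

1 -- There is a semistable sheaf similar to $\ke$ if and only if
$\mu(\kx)\leq\mu(\ke)$ for all proper canonical subsheaves $\kx$.

2 -- Exclude the case where $g=1$ and $\ke$ is a vector bundle on $C$. There is a
stable sheaf similar to $\ke$ if and only if all these inequalities are strict.
\end{thmC}

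The excluded case is that of Atiyah's classification. For $g=0$ we do not solve
the existence problem. We show in \ref{rational} that the ranks and degrees of the
canonical subsheaves then no longer decide the existence of a stable sheaf similar
to $\ke$. The same example shows that part 2 of Theorem A needs an extra
hypothesis.

The three applications of the criterion in \cite{D3} are also strengthened: vector
bundles in \ref{tensor}, sheaves of rigid type in \ref{rigid}, and kernels of maps
to skyscraper sheaves in \ref{genfree}.

\subsection{Plan of the paper}

Chapter 2 collects standard facts. Chapter 3 computes the Harder--Narasimhan
filtration of a vector bundle on $C$ after a general twist along a basis of its
generic fibre. Chapter 4 uses this to deform any sheaf to an ordinary one.
Chapter 5, which depends only on Chapter 2, contains the criteria. Chapter 6
contains the existence theorem and the examples.

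\section{Preliminaries}

\subsection{Harder--Narasimhan filtrations}\label{HN}

For $t\in\mathbb R$ put $\Deg_t=\Deg-tR$. If $\kg$ is a step of $\ke$ and $t$ lies
strictly between the slopes of the two adjacent factors, then $\kg$ is the only
subsheaf of $\ke$ at which $\Deg_t$ is maximal. So a subsheaf with the rank and
degree of a step is that step.

In a family of vector bundles on $C$ with irreducible base, the Harder--Narasimhan
filtrations fit together into a filtration by subbundles over a dense open set
\cite[Theorem 2.3.2]{HL}. The corresponding polygon is the \emph{generic polygon}.
The polygon of every member of the family lies on or above it \cite{Sh}.

\subsection{The generic stalk}\label{stalk}

Let $\eta$ be the generic point of $C_n$ and $\Lambda=\ko_{n,\eta}$. This is an
artinian local ring whose maximal ideal has a generator $z$. A torsion free sheaf
$\ke$ is a subsheaf of the constant sheaf $M=\ke_\eta$, and its saturated
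subsheaves correspond bijectively to the submodules of $M$. The module $M$ is a
direct sum of cyclic modules. A submodule $M'$ such that $M'\cap z^kM=z^kM'$ for
all $k$ is a direct summand. This fact and the next lemma are classical
(cf. \cite{K}).

\begin{lemma}\label{canon}
The $\Lambda$-module $\End_\Lambda(M)$ is spanned by idempotents. A saturated
subsheaf $\kx\subset\ke$ is canonical if and only if $\kx_\eta$ is preserved by
$\End_\Lambda(M)$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the projectors of a decomposition of $M$ into cyclic modules, and
$\varphi\in\End_\Lambda(M)$. Then $\pi_i\varphi\pi_i\in\Lambda\pi_i$, and
$\pi_i+\pi_i\varphi\pi_j$ is idempotent for $i\neq j$. This proves the first
assertion.

The modules $\ke(h)_\eta$ are clearly invariant. An invariant submodule is the sum
of its intersections with the cyclic summands. If two summands have lengths
$i\leq j$ and these intersections have lengths $h_i$, $h_j$, the injection and the
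surjection between the summands give $0\leq h_j-h_i\leq j-i$. So these lengths
extend to a sequence $h$ as in \ref{intro1}. The submodule is $\ke(h)_\eta$,
because the latter meets each summand of length $j$ in length $h_j$.
\end{proof}

Since $z$ commutes with $\End_\Lambda(M)$, it follows that if $\ka\subset\kb$ are
canonical, so are the inverse images of $(\kb/\ka)^{(k)}$ and $(\kb/\ka)[k]$.

\subsection{Endomorphisms of the Jacobian}\label{jac}

Suppose that $g\geq1$ and let $J$ be the Jacobian of $C$. For $u\in\End(J)$ let
$\tr(u)$ be the trace on $H_1(J,\mathbb Z)$ and $u^\dagger$ the image of $u$ by
the Rosati involution. This involution is the adjoint for a euclidean structure on
$H_1(J,\mathbb R)$. Hence $\|u\|^2=\tr(uu^\dagger)$ is a positive definite
quadratic form, and $\|1\|^2=2g$.

\begin{lemma}\label{trace}
For every $u\in\End(J)$ we have $\|u\|^2\geq\tr(u)$.
\end{lemma}

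\begin{proof}
Let $\lambda$ run through the nonzero eigenvalues of $u$, with multiplicities.
Their product is a nonzero integer. Schur's inequality
$\|u\|^2\geq\sum|\lambda|^2$ and the inequality $y^2-y\geq\log y$ give
$\|u\|^2-\tr(u)\geq\log\prod|\lambda|\geq0$.
\end{proof}

Let $C'$ be a second copy of $C$, with a base point $t_0$. Let $f$, $f'$ be the
numerical classes of $C\times\{t\}$ and $\{P\}\times C'$ on $C\times C'$. A line
bundle $\kp$ on this surface has numerical class
\[af'+ef+[w].\]
Here $a$, $e$ are its degrees on $C\times\{t\}$ and $\{P\}\times C'$, and
$w\in\End(J)$ is defined by $\kp_t\ot\kp_{t_0}^{-1}=w(t-t_0)$. Every triple
$(a,e,w)$ occurs. The class $[w]$ is additive in $w$, is orthogonal to $f$ and
$f'$, and satisfies $[w]^2=-\|w\|^2$ (cf. \cite[Chapter 11]{BL}).

\begin{lemma}\label{effective}
If $af'+ef+[w]$ is the class of an effective divisor, then $\|w\|^2\leq2gae$.
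\end{lemma}

\begin{proof}
We have $a,e\geq0$. For integers $p,q$, the inverse image of the theta divisor by
$(P,t)\mapsto p(P-t_0)-qw(t-t_0)$ is nef, of class
$p^2gf'+\frac12q^2\|w\|^2f+pq[w]$. So
$p^2ge-pq\|w\|^2+\frac12q^2a\|w\|^2\geq0$ for all $p,q$, and the discriminant of
this form is $\leq0$.
\end{proof}

We shall also use Bogomolov's inequality in the following form. If $\kf$ is
torsion free on $C\times C'$ and its restriction to a general $C\times\{t\}$ is
semistable, then
\begin{equation}\label{bogo}
\ch_2(\kf)\leq\frac{c_1(\kf)^2}{2\rk\kf}.
\end{equation}
Indeed, otherwise \cite[Theorem 7.3.3]{HL} gives a subsheaf $\kf'$ such that
$c_1(\kf')/\rk\kf'-c_1(\kf)/\rk\kf$ lies in the open positive cone. This class is
then positive on $f$, which contradicts semistability.

\section{General twists of a vector bundle on the reduced curve}

In this chapter we suppose that $g\geq1$.

\subsection{Definition of the twists}\label{Wb}

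Let $\mm\neq0$ be an effective divisor on $C$. The generalized Jacobian $J_\mm$
parametrizes the pairs $(\xi,\tau)$, where $\xi\in J$ and $\tau$ is a
trivialization of $\xi_{|\mm}$. It is a commutative algebraic group, an extension
of $J$ by a connected linear group, and it carries a universal pair. A divisor of
degree $0$ disjoint from $\mm$ defines a point of $J_\mm$. For $s\gg0$ the
divisors $\sum_{\alpha=1}^s(P_\alpha-P'_\alpha)$ give a dominant map
$(C\setminus\mm)^{2s}\to J_\mm$ (cf. \cite[Chapter V]{Se}).

Let $H_1,\dots,H_r$ be line bundles on $C$ and $W\subset\bigoplus H_i$ a subsheaf
whose quotient $Q$ is an $\ko_\mm$-module. Put $B=J_\mm^r$. For
$b=(\xi_i,\tau_i)_i\in B$, the $\tau_i$ define a surjection
$\bigoplus H_i\ot\xi_i\to Q$. Let $W_b$ be its kernel. The $W_b$ form a family of
vector bundles, and $W_0=W$. For $I\subset\{1,\dots,r\}$ the \emph{coordinate
subbundle} $W_b\cap\bigoplus_{i\in I}H_i\ot\xi_i$ has rank and degree independent
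of $b$.

\subsection{The filtration of a general twist}

The next theorem is an analogue, for a covering of $C$ all of whose components are
copies of $C$, of Beauville's conjecture on the direct image of a general line
bundle (\cite{Be}; see \cite{CLV} for a survey).

\begin{theorem}\label{coordinate}
If $W_b$ has the generic polygon, its steps are coordinate subbundles.
\end{theorem}

\begin{proof}
Let $B'\subset B$ be a dense open set over which the Harder--Narasimhan
filtrations $0=G_0(b)\subset\dots\subset G_m(b)=W_b$ fit together. Let $r_j$ and
$\mu_j$ be the rank and slope of $G_j/G_{j-1}$. By \ref{HN} it is enough to treat
the points of $B'$. Changing the $H_i$, we may suppose that the point considered
is $0\in B'$.

\emph{1 -- Determinants.} The rational map
$b\mapsto\det G_j(b)\ot\det G_j(0)^{-1}$ from $B$ to $J$ is a morphism, by Weil's
extension theorem. It is constant on the cosets of the connected linear group
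$\ker(B\to J^r)$, and it sends $0$ to $0$. So it is of the form
$b\mapsto\sum_iu_{ji}(\xi_i)$, with $u_{ji}\in\End(J)$.

Fix $p$ with $0<p<m$, and put $k=\rk G_p$, $u_i=u_{pi}$. If all the coordinates of
$b$ are equal to $(\xi,\tau)$, then $W_b=W\ot\xi$. Therefore
\begin{equation}\label{sumu}
u_1+\dots+u_r=k.
\end{equation}

\emph{2 -- Families parametrized by $C'$.} Let
$\gamma_1,\dots,\gamma_r\in\End(J)$. Choose line bundles $\kp_i$ on $C\times C'$
of class $[\gamma_i]$, trivialized on $C\times\{t_0\}$. Extend the trivializations
on $\mm\times\{t_0\}$ to trivializations $\tau_i$ on $\mm\times U$, where $U$ is a
neighbourhood of $t_0$. We get a morphism $\beta:U\to B$ with $\beta(t_0)=0$.
There is an effective divisor $D$ supported on $C'\setminus U$ such that each
$\tau_i$ extends to a map $\kp_{i|\mm\times C'}\to\ko_\mm\boxtimes\ko_{C'}(D)$.
For an integer $\nu\geq1$ the powers $\tau_i^\nu$ define
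\[\kw=\ker\Big(\bigoplus_iH_i\ot\kp_i^\nu\longrightarrow
Q\boxtimes\ko_{C'}(\nu D)\Big).\]
The cokernel of this map has finite length, so its $\ch_2$ is $\geq0$. With
$c=h^0(Q)\deg D$ this gives
\begin{equation}\label{lower}
\ch_2(\kw)\ \geq\ -\frac{\nu^2}2\sum_i\|\gamma_i\|^2-c\nu .
\end{equation}

Over $U$, $\kw$ is the family $(W_{\nu\beta(t)})$, and $\nu\beta(t_0)=0\in B'$. So
the $G_j(\nu\beta(t))$, defined for $t$ near $t_0$, extend to saturated subsheaves
$\kg_j\subset\kw$. By part 1,
\[c_1(\kg_j)\equiv\deg(G_j)f'-e_jf+\nu[w_j],\qquad w_j=\sum_iu_{ji}\gamma_i,\]
where the integers $e_j=e_j(\nu)$ satisfy $e_0=e_m=0$. For general $P$, the
restriction of $\kg_j$ to $\{P\}\times C'$ is a subsheaf of a sum of line bundles
of degree $0$, so $e_j\geq0$. Apply \eqref{bogo} to each $\kg_j/\kg_{j-1}$, sum by
parts, and use the Cauchy--Schwarz inequality on the terms $j\leq p$:
\begin{align*}
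\ch_2(\kw)&\leq-\sum_{j<m}(\mu_j-\mu_{j+1})e_j
-\frac{\nu^2}2\sum_j\frac{\|w_j-w_{j-1}\|^2}{r_j}\\
&\leq-(\mu_p-\mu_{p+1})e_p-\frac{\nu^2}{2k}\|w_p\|^2 .
\end{align*}
Together with \eqref{lower} this yields, for all $\nu\geq1$,
\begin{equation}\label{growth}
0\leq(\mu_p-\mu_{p+1})\,e_p(\nu)\leq
\frac{\nu^2}2\Big(\sum_i\|\gamma_i\|^2-\frac1k\Big\|\sum_iu_i\gamma_i\Big\|^2\Big)
+c\nu .
\end{equation}

\emph{3 -- Integrality.} Take $\gamma_i=u_i^\dagger$ and put
$v=\sum u_iu_i^\dagger$. The coefficient of $\nu^2$ in \eqref{growth} must be
$\geq0$, so $\|v\|^2\leq k\tr(v)$. By Lemma \ref{trace} and \eqref{sumu} we have
$\tr(v)\geq2gk$. Hence
\[\|v-k\|^2=\|v\|^2-2k\tr(v)+2gk^2\leq k\big(2gk-\tr(v)\big)\leq0 .\]
So $v=k$. The coefficient of $\nu^2$ in \eqref{growth} is then zero, and
$e_p(\nu)=O(\nu)$.

\emph{4 -- Pl\"ucker coordinates.} Let $I$ be a set of $k$ indices such that the
projection $G_p(0)\to\bigoplus_{i\in I}H_i$ is generically bijective. Then so is
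$\kg_p\to\bigoplus_{i\in I}H_i\ot\kp_i^\nu$. Its determinant vanishes on an
effective divisor of class
\[af'+e_p(\nu)f+\nu[w],\qquad w=\sum_{i\in I}u_i^\dagger-k,\]
with $a$ independent of $\nu$. Lemma \ref{effective} gives
$\nu^2\|w\|^2=O(\nu)$, so $w=0$. It follows that
\[\sum_{i\in I}\|u_i-1\|^2+\sum_{i\notin I}\|u_i\|^2
=\tr(v)-2\sum_{i\in I}\tr(u_i)+2gk=0 .\]
Thus $u_i=1$ for $i\in I$ and $u_i=0$ for $i\notin I$. As $J\neq0$, there is only
one such $I$. So the generic fibre of $G_p(0)$ has exactly one nonzero Pl\"ucker
coordinate, and it is a coordinate subspace.
\end{proof}

\section{Deformations with fixed local structure}

In this chapter $\ke\neq0$ is a torsion free sheaf on $C_n$ and $M=\ke_\eta$.

\subsection{Construction and parametrization}\label{twist}

Let $\mathbf D$ be the open subscheme of the Hilbert scheme of $C_n$ parametrizing
the effective Cartier divisors $D$ whose restriction to $C$ has degree $1$. It is
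smooth of dimension $n$, with tangent space $H^0(\ko_D(D))$. It is irreducible,
since the fibres of $\mathbf D\to C$ are affine spaces of dimension $n-1$.

An idempotent $\pi\in\End_\Lambda(M)$ preserves $\ke$ on a dense open set $U_\pi$.
Let $\bpi=(\pi_1,\dots,\pi_s)$ be a sequence of idempotents, with repetitions
allowed. Let $X(\bpi)\subset\mathbf D^{2s}$ be the set of
$\sigma=(D_\alpha,D'_\alpha)_\alpha$ such that the supports of the
$D_\alpha+D'_\alpha$ are pairwise disjoint and contained in the respective
$U_{\pi_\alpha}$. It is a smooth irreducible variety. Let $\ke_\sigma\subset M$ be
the sheaf which is equal to $\ke$ outside these supports, and to
\[(\pi_\alpha\ke)(D_\alpha-D'_\alpha)\oplus(1-\pi_\alpha)\ke\]
near the support of $D_\alpha+D'_\alpha$. The same gluing with the universal
divisors shows that the $\ke_\sigma$ form a flat family.

The idempotents preserve the generic stalks of the canonical subsheaves. So the
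construction applies to these subsheaves and to their quotients, and the
$\ke_\sigma(h)$ and their quotients also form flat families. In particular
\emph{every $\ke_\sigma$ is similar to $\ke$}.

We have $\ke_\sigma=\ke$ if $D_\alpha=D'_\alpha$ for all $\alpha$. If
$\sigma'\in X(\bpi')$ has support disjoint from that of $\sigma$, then
$(\sigma,\sigma')\in X(\bpi,\bpi')$ and
$\ke_{(\sigma,\sigma')}=(\ke_\sigma)_{\sigma'}$. So lengthening the sequence
$\bpi$ enlarges the set of sheaves obtained.

\begin{lemma}\label{KS}
There are $\bpi$ and $\sigma_0\in X(\bpi)$ such that $\ke_{\sigma_0}=\ke$ and the
image of the Kodaira--Spencer map at $\sigma_0$ is
$H^1(\EEnd(\ke))\subset\Ext^1(\ke,\ke)$.
\end{lemma}

\begin{proof}
Let $\pi_1,\dots,\pi_p$ be idempotents spanning $\End_\Lambda(M)$. For a suitable
effective Cartier divisor $Z$ they define a map
$\ko_n(-Z)^{\oplus p}\to\EEnd(\ke)$. It is generically surjective, hence
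surjective on $H^1$. Let $\Delta$ be a sum of $q\gg0$ members of $\mathbf D$,
supported at distinct points outside $Z$. Then $H^1(\ko_n(\Delta-Z))=0$, so the
coboundary $\partial:H^0(\ko_\Delta(\Delta))\to H^1(\ko_n(-Z))$ is surjective.

Let $\bpi$ contain each $\pi_i$ exactly $q$ times, and take $\sigma_0$ supported
outside $Z$, with $D_\alpha=D'_\alpha$. Moving $D_\alpha$ in the direction
$\theta\in H^0(\ko_{D_\alpha}(D_\alpha))$ gives, up to sign, the class
$\partial(\theta)\pi_\alpha$. These classes span $H^1(\EEnd(\ke))$.
\end{proof}

\subsection{Deformation to an ordinary sheaf}

\begin{theorem}\label{generic}
If $g\geq1$, there is a sequence $\bpi$ such that $\ke_\sigma$ is ordinary for
general $\sigma\in X(\bpi)$.
\end{theorem}

\begin{proof}
There are finitely many pairs $\ka\subsetneq\kb$ of canonical subsheaves such that
$\kb/\ka$ is a bundle on $C$. For each of them consider the generic polygon of the
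family $(\kb_\sigma/\ka_\sigma)_{\sigma\in X(\bpi)}$. Lengthening $\bpi$ can only
lower these polygons, and this can happen only finitely many times. Choose $\bpi$
such that no lengthening lowers any of them. Let $\sigma$ be a point where all the
polygons are generic. We show that $\ke_\sigma$ is ordinary.

Let $W=\kb_\sigma/\ka_\sigma$ be one of these bundles. Let $\epsilon_i$ be the
projectors of any decomposition of $M$ into cyclic modules. Each
$\epsilon_iW_\eta$ is a subquotient of a cyclic module and is annihilated by $z$,
so its rank is at most $1$. Hence the nonzero images $H_i=\epsilon_iW$ are line
bundles, and $W\subset\bigoplus H_i$ has a quotient of finite length. We are in
the situation of \ref{Wb}, for a suitable $\mm$.

Let $\bpi'$ contain each $\epsilon_i$ a large number of times. Let
$\sigma'\in X(\bpi')$ have support disjoint from $\mm$ and from that of $\sigma$.
Let $\Delta_i$ be the restriction to $C$ of the sum of the divisors
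$D_\alpha-D'_\alpha$ attached to $\epsilon_i$. The subquotient of
$\ke_{(\sigma,\sigma')}$ corresponding to $W$ equals $W$ near $\mm$ and
$\bigoplus H_i(\Delta_i)$ outside $\mm$. So it is $W_b$, where $b\in B$ is defined
by the $\Delta_i$. These points $b$ are dense in $B$. By the choice of $\bpi$,
their polygons lie on or above that of $W=W_0$. So $W_0$ has the generic polygon
of the family $(W_b)$.

By Theorem \ref{coordinate}, the generic stalk of the inverse image of a step of
$W$ is preserved by the $\epsilon_i$. Every idempotent of $\End_\Lambda(M)$ is a
sum of some of the $\epsilon_i$, for a suitable decomposition. So this inverse
image is canonical, by Lemma \ref{canon}.
\end{proof}

\section{Criteria of (semi)stability}

In this chapter $g$ is arbitrary, and $\ke\neq0$ is a torsion free sheaf on $C_n$.
We put $R=R(\ke)$ and $N=\lfloor R(R+6)/8\rfloor$.

\subsection{Test systems}

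The first part of the next lemma is the rank count on which the proof of
\cite[Theorem 5.1.2]{D3} rests. We shall iterate it.

\begin{lemma}\label{count}
Let $\kf\neq0$ be torsion free, $\kg\subset\kf$, and $x=R(\kg)/R(\kf)$.

1 -- For $k\geq1$ we have
\[R(\kg\cap\kf^{(k)})+R(\kg\cap\kf[k])\geq xR(\kf^{(k)})+xR(\kf[k]),\]
with equality if and only if $\kg_\eta\cap z^k\kf_\eta=z^k\kg_\eta$.

2 -- If $R(\kg\cap\kx)\leq xR(\kx)$ for every step $\kx$ of $\kf$, then
$\Deg\kg\leq x\Deg\kf$. If moreover $\Deg\kg=x\Deg\kf$, the subsheaf induced by
$\kg$ in each factor $W$ of $\kf$ has generalized rank $xR(W)$ and generalized
degree $x\Deg W$.
\end{lemma}

\begin{proof}
In part 1 the right hand side is $xR(\kf)=R(\kg)$. This is the sum of the lengths
of $\kg_\eta\cap\ker z^k$ and of $z^k\kg_\eta$, and
$z^k\kg_\eta\subset\kg_\eta\cap z^k\kf_\eta$.

For part 2 let $0=\kx_0\subset\dots\subset\kx_m=\kf$ be the Harder--Narasimhan
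filtration, with slopes $\mu_1>\dots>\mu_m$. The factors are semistable, so
\begin{align*}
\Deg\kg&\leq\sum_j\mu_j\big(R(\kg\cap\kx_j)-R(\kg\cap\kx_{j-1})\big)\\
&=\mu_mR(\kg)+\sum_{j<m}(\mu_j-\mu_{j+1})R(\kg\cap\kx_j)\ \leq\ x\Deg\kf .
\end{align*}
In case of equality, $R(\kg\cap\kx_j)=xR(\kx_j)$ for all $j$, and the first
inequality is an equality in each factor.
\end{proof}

\begin{definition}
A \emph{test system} for $\ke$ is a set $\ks$ of saturated subsheaves with a
strict partial order $\prec$, having least element $0$ and greatest element $\ke$,
with the following property. If $\ka\prec\kb$, then $\ka\subsetneq\kb$, and the
set $\{\kx\in\ks:\ka\prec\kx\prec\kb\}$ contains the inverse images
\begin{itemize}
\item[(a)] either of all the steps of $\kf=\kb/\ka$,
\item[(b)] or of $\kf^{(k)}$ and $\kf[k]$, for some $k\geq1$ such that
$\kf_k\neq0$.
\end{itemize}
For each pair we fix one such alternative, and call these inverse images the
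\emph{witnesses} of the pair.
\end{definition}

Note that (a) is automatic if $\kb/\ka$ is semistable. The set
$\bigcup_iT_i(\ke)$, ordered by inclusion, is a test system. The witnesses of a
pair in $T_i(\ke)$ can be, and will be, chosen in $T_{i+1}(\ke)$.

Fix a test system and a subsheaf $\kg\subset\ke$ with $0<\rho=R(\kg)<R$. To
$\kx\in\ks$ attach the lattice point $p(\kx)=(R(\kx),R(\kg\cap\kx))$. A chain
$0=\kx_0\prec\dots\prec\kx_m=\ke$, of length $m$, gives a polygon joining the
points $p(\kx_s)$. Its slopes are
\[x_s=\frac{R(\kg_s)}{R(\kx_s/\kx_{s-1})}\in[0,1],\qquad\text{where}\quad
\kg_s=\frac{\kg\cap\kx_s}{\kg\cap\kx_{s-1}}\subset\frac{\kx_s}{\kx_{s-1}} .\]
The chain is \emph{concave} if $x_1\geq\dots\geq x_m$. It is \emph{good} if it is
concave and $\Deg\kg_s\leq x_s\Deg(\kx_s/\kx_{s-1})$ for all $s$. Put $x_0=1$ and
$x_{m+1}=0$. For a good chain, summation by parts gives
\begin{equation}\label{convex}
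\Deg_t(\kg)\leq\sum_{s=0}^m(x_s-x_{s+1})\Deg_t(\kx_s)
\qquad\text{for all }t\in\mathbb R .
\end{equation}
The coefficients on the right are $\geq0$ and their sum is $1$.

Suppose that two consecutive terms of a concave chain have a witness $\kx$ such
that $p(\kx)$ lies on or above the polygon. Insert $\kx$, then delete the terms
whose points lie strictly below the upper convex hull of all the points. The
result is a concave chain, whose polygon lies on or above the old one. We call
this operation a \emph{move}.

\begin{lemma}\label{moves}
A concave chain of length $m$ can be turned into a good chain by at most $N-m$
moves.
\end{lemma}

\begin{proof}
If a concave chain is not good, take $s$ such that
$\Deg\kg_s>x_s\Deg(\kx_s/\kx_{s-1})$. Apply Lemma \ref{count} to
$\kg_s\subset\kx_s/\kx_{s-1}$, using part 2 in case (a) and part 1 in case (b). We
get a witness $\kx$ with
\[R(\kg\cap\kx)-R(\kg\cap\kx_{s-1})\geq x_s\big(R(\kx)-R(\kx_{s-1})\big).\]
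So a move is possible.

The inserted point is not a point of the current chain, because
$R(\kx_{s-1})<R(\kx)<R(\kx_s)$. It has not been deleted earlier, because a deleted
point stays strictly below all the later polygons. So the inserted points and the
$m-1$ intermediate points of the initial chain are all distinct. They are lattice
points of the triangle with vertices $(0,0)$, $(\rho,\rho)$, $(R,\rho)$, different
from $(0,0)$ and $(R,\rho)$. The number of such points is
\[\frac{(\rho+1)(R-\rho+1)+\gcd(\rho,R)+1}2-2\ \leq\ \frac{R(R+6)}8-1 ,\]
since $\gcd(\rho,R)\leq R/2$. So there are at most $N-m$ moves.
\end{proof}

\begin{theorem}\label{general}
Let $\ks$ be a test system for $\ke$.

1 -- Every step of $\ke$ belongs to $\ks$. So $\ke$ is semistable if and only if
$\mu(\kx)\leq\mu(\ke)$ for all proper $\kx\in\ks$.

2 -- Suppose that all these inequalities are strict. Let $\kg$ be a proper
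subsheaf of slope $\mu(\ke)$, and $x=R(\kg)/R$. Then $R(\kg\cap\kx)\leq xR(\kx)$
for all $\kx\in\ks$.
\end{theorem}

\begin{proof}
Let $\kg$ be a step, and choose $t$ such that $\Deg_t$ is maximal only at $\kg$.
Turn the chain $0\prec\ke$ into a good chain. By \eqref{convex} one of its terms
satisfies $\Deg_t(\kx_s)\geq\Deg_t(\kg)$, so $\kx_s=\kg$.

In part 2 we have $0<x<1$. If $R(\kg\cap\kx)>xR(\kx)$, the chain
$0\prec\kx\prec\ke$ is concave. Turn it into a good chain. The polygon has not
gone down, so it is not a segment: $x_s>x_{s+1}$ for some proper term $\kx_s$. For
$t=\mu(\ke)$, \eqref{convex} now gives $\Deg_t(\kg)<0$, a contradiction.
\end{proof}

\begin{remark}
Suppose that $\ke_k\neq0$ and that the four sheaves \eqref{four} are semistable.
Then $\{0,\ke^{(k)},\ke[k],\ke\}$, with no relation between the middle terms, is a
test system, and part 1 is Dr\'ezet's criterion. If the two inequalities are
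strict, part 2 and Lemma \ref{count},1 show that $R(\kg\cap\kx)=xR(\kx)$ for both
middle terms. So $\kg$ induces in each of the four sheaves a proper subsheaf of
the same slope. Hence $\ke$ is stable as soon as one of them is stable, where
\cite{D3} asks for two.

Reductions to a lattice or a finite list of test subspaces are known in the
related setting of Brascamp--Lieb inequalities (\cite{V}, \cite{G}).
\end{remark}

\subsection{The necessary and sufficient condition}\label{exact}

Theorem A is the union of \ref{A1} and \ref{A2} below.

\begin{theorem}\label{A1}
Every step of $\ke$ belongs to $T(\ke)$. So $\ke$ is semistable if and only if
$\mu(\kx)\leq\mu(\ke)$ for all proper $\kx\in T(\ke)$.
\end{theorem}

\begin{proof}
Follow the proof of \ref{general},1 with $\ks=\bigcup T_i(\ke)$. The initial chain
is in $T_0(\ke)$, a move takes a chain in $T_i(\ke)$ to a chain in $T_{i+1}(\ke)$,
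and there are at most $N-1$ moves.
\end{proof}

\begin{proposition}\label{proportional}
Suppose that $\mu(\kx)<\mu(\ke)$ for all proper $\kx\in T(\ke)$. Let $\kg$ be a
proper subsheaf of slope $\mu(\ke)$, and $x=R(\kg)/R$. Then $\kg_\eta$ is a direct
summand of $\ke_\eta$. In each factor $W$ of each nonzero $G^{(i)}(\ke)$, the
sheaf $\kg$ induces a subsheaf of rank $x\rk W$ and degree $x\deg W$.
\end{proposition}

\begin{proof}
If $\kx\in T_2(\ke)$, the proof of \ref{general},2 takes at most $N-2$ moves, so
it stays inside $T(\ke)$. Hence $R(\kg\cap\kx)\leq xR(\kx)$ for all
$\kx\in T_2(\ke)$. This set contains the $\ke^{(k)}$, the $\ke[k]$, and the
inverse images of the steps of the $G^{(i)}(\ke)$.

By Lemma \ref{count},1 we get $R(\kg\cap\ke^{(k)})=xR(\ke^{(k)})$ and
$\kg_\eta\cap z^k\ke_\eta=z^k\kg_\eta$ for all $k$. So $\kg_\eta$ is a direct
summand. Moreover Lemma \ref{count},2 applies to
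$G^{(i)}(\kg)\subset G^{(i)}(\ke)$ and gives
$\deg G^{(i)}(\kg)\leq x\deg G^{(i)}(\ke)$. The sum of these inequalities is the
equality $\Deg\kg=x\Deg\ke$. So each of them is an equality, and the same lemma
gives the last assertion.
\end{proof}

\begin{theorem}\label{A2}
Suppose that one of the factors of the $G^{(i)}(\ke)$ is stable, or that the ranks
and degrees of all these factors have greatest common divisor $1$. Then $\ke$ is
stable if and only if $\mu(\kx)<\mu(\ke)$ for all proper $\kx\in T(\ke)$.
\end{theorem}

\begin{proof}
The inequalities are necessary. If they hold, $\ke$ is semistable. Since $0<x<1$,
either hypothesis rules out a subsheaf $\kg$ as in Proposition \ref{proportional}.
\end{proof}

\begin{corollary}\label{ordcrit}
If $\ke$ is ordinary, the members of $T(\ke)$ are canonical. So \ref{A1} and
\ref{A2} hold with the set of canonical subsheaves in place of $T(\ke)$.
\end{corollary}

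\begin{proof}
The members of $T_i(\ke)$ are canonical by induction on $i$, using the definition
of an ordinary sheaf and the sentence following Lemma \ref{canon}.
\end{proof}

With Theorem \ref{generic}, this proves Theorem B.

\subsection{Tensor products with vector bundles}

For $\ke=\ko_n$ and $\deg L<0$, the next statement is the semistable case of
\cite[Theorem 5.2.1]{D3}.

\begin{theorem}\label{tensor}
Let $\E$ be a vector bundle on $C_n$ such that $\E_{|C}$ is semistable. If $\ke$
is semistable, then $\ke\ot\E$ is semistable, of slope $\mu(\ke)+\mu(\E_{|C})$.
\end{theorem}

\begin{proof}
Filtering by sheaves on $C$ gives $\mu(\kx\ot\E)=\mu(\kx)+\mu(\E_{|C})$ for every
nonzero $\kx\subset\ke$. So by \ref{general} it is enough to see that the sheaves
$\kx\ot\E$, with $\kx$ saturated in $\ke$, form a test system for the inclusion.
Let $\ka\subsetneq\kb$ be saturated. If $\kb/\ka$ is a bundle on $C$, then (a)
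holds, because a tensor product of semistable bundles on $C$ is semistable
\cite[Theorem 3.1.4]{HL}. Otherwise (b) holds with $k=1$.
\end{proof}

\begin{corollary}\label{chi}
Suppose that $g\geq1$. Let $\kg$ be semistable, and let $\kf\neq0$ be a torsion
free sheaf all of whose nonzero subsheaves have slope $<\mu(\kg)$. Then
$\chi(\HHom(\kg,\kf))<0$.
\end{corollary}

\begin{proof}
The sheaf $\kh=\HHom(\kg,\kf)$ has positive generalized rank. As $g\geq1$, there
is for every $q\geq1$ a semistable bundle of rank $q$ and degree $1$ on $C$. It
extends to a vector bundle $\E$ on $C_n$ \cite[Theorem 3.1.1]{D1}. The sheaf
$\kg\ot\E^\vee$ is semistable of slope $\mu(\kg)-1/q$. So for $q\gg0$ we have
$H^0(\kh\ot\E)=\Hom(\kg\ot\E^\vee,\kf)=0$, whence
$q\chi(\kh)+R(\kh)=\chi(\kh\ot\E)\leq0$.
\end{proof}

\section{Existence conditions for (semi)stable sheaves}

\subsection{Sheaves with prescribed local structure}\label{existence}

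\begin{lemma}\label{negative}
Let $\ke$ and $\kg$ be as in Proposition \ref{proportional}, and $\kq=\ke/\kg$.
Suppose that $g\geq2$, or that $g=1$ and $\ke_1\neq0$. Then
$\chi(\HHom(\kg,\kq))<0$.
\end{lemma}

\begin{proof}
Since $\ke$ is semistable, $\kg$ is semistable and $\kq$ is torsion free. Let $m$
be the least integer such that $\ke_m=0$. Put $W=G^{(m)}(\ke)$, $W'=G^{(m)}(\kg)$
and $W''=G^{(m)}(\kq)$. By \ref{proportional}, $W'\subset W$ has rank $x\rk W$ and
slope $\mu(W)$, and $\ke_\eta\simeq\kg_\eta\oplus\kq_\eta$. So $W''$ is a quotient
of $W/W'$ of the same rank, and $\mu(W'')\leq\mu(W')$. We have an exact sequence
\[0\longrightarrow\HHom(\kg,\kq^{(m-1)})\longrightarrow\HHom(\kg,\kq)
\longrightarrow\HHom(W',W'').\]
The last map is generically surjective, since $W'_\eta$ and $W''_\eta$ come from
the cyclic summands of length $m$. So the Euler characteristic of its image is at
most $(1-g)\rk W'\rk W''$. This settles the case $m=1$, in which $g\geq2$.

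Suppose that $m\geq2$, so that $\kq^{(m-1)}\neq0$. By Corollary \ref{chi} it
remains to see that $\kq^{(m-1)}$ has no nonzero subsheaf $\kg'/\kg$ of slope
$\geq\mu(\ke)$. Such a $\kg'$ would be a proper subsheaf of $\ke$ of slope
$\mu(\ke)$, with $R(\kg')>R(\kg)$. Its image in $W$ would lie in the kernel of
$W\to W''$, so it would have rank $x\rk W$. This contradicts \ref{proportional}
applied to $\kg'$.
\end{proof}

\begin{proof}[Proof of Theorem C]
The inequalities are necessary, because corresponding canonical subsheaves of
similar sheaves have the same rank and degree. For the converse we may suppose
that $\ke$ is ordinary, by Theorem \ref{generic}. Part 1 then follows from
Corollary \ref{ordcrit}.

Suppose that the inequalities are strict. Then $\ke$ is semistable and satisfies
the hypothesis of \ref{proportional}. Take $X=X(\bpi)$ and $\sigma_0$ as in Lemma
\ref{KS}. Let $Y\to X$ be the relative Quot scheme of the quotients of the
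$\ke_\sigma$ of slope $\mu(\ke)$ and of generalized rank strictly between $0$ and
$R(\ke)$. Only finitely many Hilbert polynomials occur, so $Y$ is projective over
$X$.

Let $y\in Y$ be a point over $\sigma_0$, given by $\kq=\ke/\kg$, and put
$\kh=\HHom(\kg,\kq)$. By \cite[Proposition 2.2.7]{HL} there is an exact sequence
\[0\longrightarrow H^0(\kh)\longrightarrow T_yY\longrightarrow T_{\sigma_0}X
\longrightarrow\Ext^1(\kg,\kq),\]
whose last map is induced by the Kodaira--Spencer map. As $\kg_\eta$ is a direct
summand of $\ke_\eta$, the map $\EEnd(\ke)\to\kh$ is generically surjective, hence
surjective on $H^1$. So the image of $T_{\sigma_0}X$ is the subspace $H^1(\kh)$ of
$\Ext^1(\kg,\kq)$. By Lemma \ref{negative},
\[\dim T_yY=\dim X+\chi(\kh)<\dim X .\]
A component of $Y$ dominating $X$ would have dimension $\geq\dim X$, and would
meet the fibre over $\sigma_0$ by properness. So there is none. Since
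semistability is open, $\ke_\sigma$ is stable for general $\sigma$.
\end{proof}

\subsection{The case of quasi locally free sheaves of rigid type}\label{rigid}

Suppose that $\deg L<0$. Let $\ke$ be locally isomorphic to $a\ko_n\oplus\ko_k$,
with $a\geq1$ and $1\leq k<n$. Following \cite[3.1]{D3}, put
\[E=\ke_{|C},\qquad F=G^{(n)}(\ke),\qquad V=G^{(k)}(\ke)\ot L^{k-n}.\]
These bundles have ranks $a+1$, $a$, $a+1$, and $\deg V=\deg E-(n-k)\deg L$. The
bundle $F$ is a subbundle of $V$, and the quotient of $E$ by a line bundle $D$.

\begin{theorem}\label{rigidthm}
Suppose that $F$ is semistable, that $E$ is semistable or $\mu(E)\geq\mu(F)$, and
that $V$ is semistable or $\mu(V)\leq\mu(F)$. Then $\ke$ is semistable if and only
if
\begin{equation}\label{range}
\mu(V)+\frac n2\deg L\ \leq\ \mu(F)\ \leq\ \mu(E)-\frac n2\deg L ,
\end{equation}
and stable if and only if both inequalities are strict.
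\end{theorem}

\begin{proof}
The canonical subsheaves are the $\kx_{i,j}$ locally equal to
$a\,\ki^{n-i}\oplus\ki^{k-j}\ko_k$, for $(i,j)$ in the parallelogram
$0\leq j\leq k$, $0\leq i-j\leq n-k$. When the indices are in this range,
multiplication by powers of $\ki$ gives
\[\kx_{i,j}/\kx_{i-1,j}\simeq F\ot L^{n-i},\qquad
\kx_{i,j}/\kx_{i,j-1}\simeq D\ot L^{k-j}.\]
The other canonical subquotients which are bundles on $C$ are the
$\kx_{i,j}/\kx_{i-1,j-1}$. Such a bundle is a twist of $V$ if $i=j$, a twist of
$E$ if $i-j=n-k$, and the direct sum of the two bundles above otherwise. So the
hypotheses imply that $\ke$ is ordinary. As $\gcd(a,a+1)=1$, Corollary
\ref{ordcrit} applies to stability as well as to semistability.

By the two isomorphisms, $\Deg_{\mu(\ke)}(\kx_{i,j})$ is the sum of
$-\frac12(ai^2+j^2)\deg L$ and of a linear form in $(i,j)$. This function is
strictly convex. If it is $\leq0$ at the four vertices, it is therefore $<0$ at
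all the other points. The vertices correspond to $0$, $\ke$, $\ke^{(k)}$ and
$\ke_k$. Finally
\[\mu(\ke^{(k)})-\mu(\ke/\ke^{(k)})=\mu(V)-\mu(F)+\tfrac n2\deg L,\]
\[\mu(\ke_k)-\mu(\ke/\ke_k)=\mu(F)-\mu(E)+\tfrac n2\deg L .\]
So the canonical inequalities are equivalent to \eqref{range}, and likewise in the
strict case.
\end{proof}

In \cite[Theorem 5.3.1]{D3} the three bundles are all assumed semistable, which
forces $\mu(E)\leq\mu(F)\leq\mu(V)$, and all assumed stable for the stability of
$\ke$.

The last paragraph of the proof uses no semistability hypothesis. Any values
$\epsilon=\deg E$, $\delta=\deg F$ are attained by the direct sum of a vector
bundle on $C_n$ and an invertible $\ko_k$-module. So Theorem C gives the optimal
form of \cite[Theorem 5.3.3]{D3}: for $g\geq1$, the moduli space
$\mathcal N(a,k,\delta,\epsilon)$ of stable sheaves of this kind is nonempty if
and only if
\[\frac{\epsilon-(n-k)\deg L}{a+1}+\frac n2\deg L\ <\ \frac\delta a\ <\
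\frac\epsilon{a+1}-\frac n2\deg L .\]

\subsection{The case of generically locally free sheaves}\label{genfree}

If $\ke_\eta$ is a free $\Lambda$-module, the canonical subsheaves are the
$\ke^{(i)}$. Corollary \ref{ordcrit} then gives the following statement, which in
rank one is the criterion of \cite{CK} and \cite{S}.

\begin{corollary}\label{free}
Suppose that $\ke$ is torsion free, that $\ke_\eta$ is free and that all the
$G^{(i)}(\ke)$ are semistable. Then $\ke$ is semistable if and only if
$\mu(\ke^{(i)})\leq\mu(\ke)$ for $0<i<n$. If one of the $G^{(i)}(\ke)$ is stable,
$\ke$ is stable if and only if these inequalities are strict.
\end{corollary}

For example, suppose that $n\geq2$ and $\deg L<0$. Let $\E$ be a vector bundle of
rank $r$ on $C_n$, $E=\E_{|C}$, $Z\subset C$ a finite set, and $\phi:E\to\ko_Z$ a
surjection with kernel $E_\phi$. Let $\ke_\phi\subset\E$ be the inverse image of
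$E_\phi$. The bundles $G^{(i)}(\ke_\phi)$ are $E_\phi$ and twists of $E$, and for
$0<i<n$
\[\mu(\ke_\phi^{(i)})-\mu(\ke_\phi)=\frac{n-i}2\deg L+\frac{\#Z}{nr}.\]
So if $E$ and $E_\phi$ are semistable, $\ke_\phi$ is semistable exactly when
$\#Z\leq-\frac n2\,r\deg L$. The sufficient condition of
\cite[Theorem 5.4.2]{D3} is $\#Z\leq-r\deg L$.

\subsection{An example on a rational double curve}\label{rational}

Let $C=\mathbb P^1$, $n=2$ and $L=\ko_C(-3)$. For an injective map
$\psi:2\ko_C(-2)\to2\ko_C$, let $\ke_\psi\subset2\ko_2$ be the inverse image of the
image of $\psi$. Then $G^{(1)}(\ke_\psi)=2\ko_C(-3)$ and
$G^{(2)}(\ke_\psi)=2\ko_C(-2)$. So $\ke_\psi$ is ordinary and semistable, and its
only proper canonical subsheaf has slope $-3<-5/2=\mu(\ke_\psi)$.

If $\ke_\psi$ is not stable, Proposition \ref{proportional} shows that $\psi$ maps
a summand $\ko_C(-2)$ into a summand $\ko_C$. The three $2\times2$ coefficient
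matrices of $\psi$ then define three curves of bidegree $(1,1)$ on
$\mathbb P^1\times\mathbb P^1$ with a common point. Hence $\ke_\psi$ is stable for
general $\psi$.

Now let $\psi$ be a scalar matrix. Then $\ke_\psi=2\mathcal J$, where $\mathcal J$
is the ideal in $\ko_2$ of a divisor of degree $2$ of $C$. The sheaf of rings
$\EEnd(\mathcal J)$ is an extension of $\ko_C$ by $\HHom(\ko_C(-2),L)=\ko_C(-1)$,
so it defines a double curve with associated line bundle $\ko_C(-1)$. Any sheaf
$\ke'$ locally isomorphic to $\ke_\psi$ is a vector bundle of rank $2$ on that
curve. So $\chi(\EEnd(\ke'))=4$, and $\ke'$ is not simple. No sheaf similar to
this $\ke_\psi$ is stable, although its canonical subsheaves have the same ranks
and degrees as those of a stable sheaf.

\end{document}
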